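\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\GCH}{\mathtt{GCH}}
\newcommand{\MA}{\mathtt{MA}}
\newcommand{\ZFC}{\mathtt{ZFC}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\hanf}{\lambda_{\omega_1}(\aleph_0)}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rk}{rk}

\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{abstract}
Given $n \ge 3$, we determine how large an $n$-scrambled set must be to
guarantee an $n$-scrambled Cantor set. Under Martin's Axiom, the possible
values of this threshold below the continuum are exactly the singular
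cardinals of cofinality $\omega_1$. The underlying forcing works at every
cardinal $\lambda$, and also yields a countable coloring of $\lambda^4$ that
is constant on no product of four infinite sets.
\end{abstract}

\keywords{Li--Yorke chaos, perfect clique, polarized partition relation,
scrambled set}

\subjclass{Primary 03E35; Secondary 03E02, 03E15, 37B05}

\title{Scrambled sets, perfect cliques, and infinite boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

A \emph{Polish dynamical system} is a continuous function $f$ from a complete
separable metric space $(X,d)$ to itself. For $n \ge 2$, a set $Y \subseteq X$
is \emph{$n$-scrambled} if
\[
  \liminf_{i \to \infty} \max_{j<k<n} d(f^i(x_j), f^i(x_k)) = 0
  < \limsup_{i \to \infty} \min_{j<k<n} d(f^i(x_j), f^i(x_k))
\]
for all distinct $x_0, \dots, x_{n-1} \in Y$. Let $\sigma_n$ be the least
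cardinal such that every Polish dynamical system with an $n$-scrambled set of
that cardinality has an $n$-scrambled Cantor set. We write $\cont$ for
$2^{\aleph_0}$ and $\MA$ for Martin's Axiom.

The \emph{rank} of a non-empty finite subset $w$ of a structure $M$ is defined
recursively. It is always at least $0$, and it is at least a limit ordinal if
it is at least every smaller ordinal. It is at least $\alpha+1$ if, for every
$a \in w$ and every quantifier-free formula with parameters in $w \setminus
\{a\}$ that holds of $a$, there exists $a' \in M \setminus w$ satisfying the
same formula for which $w \cup \{a'\}$ has rank at least $\alpha$. Following
\cite{Shelah}, let $\hanf$ be the least cardinal carrying no structure in a
countable language whose ranks are bounded below $\omega_1$. When it is below
$\cont$, this is the Hanf number of $L_{\omega_1,\omega}$ for models of
cardinality at most $\cont$ (see \cite[\S2]{Shelah} and
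\cite[\S7.2]{BaldwinLaskowski}).

By \cite{GeschkeGrebikMiller}, $\sigma_2 = \aleph_1$. For $n \ge 3$, it was
shown in \cite{Miller} that $\sigma_n \ge \aleph_2$, and that $\ZFC + \cont >
\aleph_1$ does not decide whether equality holds. In the other direction,
\cite{Shelah, KubisShelah} give $\sigma_n \le \hanf$ and $\aleph_{\omega_1}
\le \hanf \le \beth_{\omega_1}$. Shelah asked whether $\hanf$ is always
$\aleph_{\omega_1}$ (see \cite[Question 1.27]{ShelahProblems} and
\cite[Problem 7.8]{RoslanowskiShelah}). Here we find all of its possible values:

\begin{introtheorem}[$\ZFC + \GCH$] \label{intro:threshold}
The following are equivalent for every cardinal $\lambda$:
\begin{enumerate}
\item The cardinal $\lambda$ is singular and has cofinality $\omega_1$.
\item Some cofinality-preserving forcing extension satisfies $\MA$, $\lambda <
  \cont$, and $\sigma_n = \lambda$ for all $n \ge 3$.
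\item Some cofinality-preserving forcing extension satisfies $\hanf = \lambda
  < \cont$.
\end{enumerate}
\end{introtheorem}

There is no restriction on the size of $\lambda$. In particular, it may lie
above any large cardinals of the ground model.

The upper bounds above come from the Erd\H{o}s--Rado theorem. Our second result
shows that even a weak consequence of that theorem has no analog in terms of
alephs. A \emph{box} is a product of infinite sets. Let $\Theta_d$ be the least
cardinal $\lambda$ such that every function from $\lambda^d$ to $\N$ is constant
on a box (see \cite{Todorcevic, LambieHanson}). The Erd\H{o}s--Rado theorem
gives $\Theta_d \le \beth_{d-1}^+$, so $\Theta_4 \le \aleph_4$ under $\GCH$. We
know of no earlier model in which some $\Theta_d$ is at least $\aleph_\omega$.

\begin{introtheorem}[$\ZFC + \GCH$] \label{intro:boxes}
For every cardinal $\lambda$, there is a cofinality-preserving forcing extension
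in which some function from $\lambda^4$ to $\N$ is constant on no box.
\end{introtheorem}

Both theorems rest on the following one. Given a cardinal $\kappa < \lambda$, a
set $\calF$ of finitary functions on $\lambda$, and $v \colon \lambda^3 \to
\lambda$, let $H(X)$ denote the closure of $X \cup \kappa$ under $\calF$ and
$v$. We regard $v(\theta,x,y)$ as the color of $(x,y)$ at $\theta$.

\begin{introtheorem}[$\ZFC$] \label{intro:technical}
Suppose that $\kappa < \lambda$ are infinite cardinals, $\kappa$ is regular,
$\cf \lambda = \omega$, $2^\mu = \mu^+$ for all infinite $\mu \le \lambda$, and
$\calF$ is a countable set of finitary functions on $\lambda$. Then, in a
cofinality-preserving forcing extension, there exist $v \colon \lambda^3 \to
\lambda$, with $v(\theta,x,y) < \theta$ for all regular $\theta \in
(\kappa,\lambda)$, and sets $E(z) \subseteq \lambda$ of cardinality at most
$\kappa$, for finite $z \subseteq \lambda$, such that $\gamma \in E(z)$ in each
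of the following cases:
\begin{enumerate}
\item[(a)] There exist $x < \lambda$ and a non-empty set $w \subseteq z$ such
  that $\gamma \in H(w \cup \{x\})$ and, for all $y \in w$, some regular
  $\theta \in H(w \cup \{x\})$ satisfies $\theta > \max(\gamma,\kappa)$ and
  $v(\theta,x,y) \in z$.
\item[(b)] $\kappa \le \gamma < \lambda$ and $v(|\gamma|^+,\gamma,y) =
  v(|\gamma|^+,\gamma,y')$ for some distinct $y,y' \in z$.
\end{enumerate}
\end{introtheorem}

Our forcing is modeled on Baumgartner's construction of strongly almost disjoint
families \cite{Baumgartner}, in which intersections are thinned out at many
cardinals at once. Clause (b) is an almost disjointness property of the sort
obtained there and in \cite{Zapletal}. A related thinning of set mappings
appears in \cite{KomjathShelah}. Clause (a) is what allows us to pass from
functions of several variables back to functions of two, so that four variables
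suffice no matter how large $\lambda$ is.

We prove Theorem \ref{intro:technical} in \S\ref{section:forcing}. In
\S\ref{section:descent}, we use it to bound ranks and to prove Theorem
\ref{intro:boxes}. In \S\ref{section:scrambled}, we prove Theorem
\ref{intro:threshold}.

\section{Generic colorings} \label{section:forcing}

We say that a forcing is \emph{$\theta$-covering} if the range of every function
from $\theta$ to the ordinals in the extension is contained in a ground-model
set of cardinality at most $\theta$. Forcings of cardinality at most $\theta$
have this property, and it passes to two-step iterations. A forcing that is
$\theta$-covering for all regular $\theta$ preserves cofinalities.

\begin{proof}[Proof (of Theorem \ref{intro:technical})]
As enlarging $\calF$ only strengthens the theorem, we can assume that it
contains the function $\gamma \mapsto |\gamma|^+$. Let $K$ be the set of regular
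cardinals in $[\kappa,\lambda)$. For $\mu \in K$, a \emph{$\mu$-triple} is a
triple $\tau = (\theta,x,y) \in K \times \lambda \times \lambda$ with $\theta >
\mu$. We write $\theta_\tau$ for its first coordinate.

A condition will assign to each of its $\mu$-triples a set of $\mu$ possible
colors, and will promise a bound of size $\mu$ for each of its sets $E(z)$. Both
shrink as $\mu$ decreases. Many possible colors are kept at each level so that
unused ones remain available at the levels below.

A \emph{$\mu$-piece} is a pair $(u,S)$, where $\mu \subseteq u \subseteq
\lambda$, $|u| = \mu$, and $S$ is a function on a set of $\mu$-triples in $u^3$
such that each $S(\tau)$ is a subset of $u \cap \theta_\tau$ of cardinality
$\mu$. It is \emph{complete} if $u$ is closed under $\calF$ and $S$ is defined on
every $\mu$-triple in $u^3$.

Suppose that $(u,S)$ is complete. For $X \subseteq u$, let $H_\mu(X)$ be the
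least superset of $X \cup \mu$ that is closed under $\calF$ and contains
$S(\tau)$ whenever it contains the coordinates of a $\mu$-triple $\tau$. For
finite $z \subseteq u$, let $E_\mu(z)$ consist of the ordinals below $\mu$ and
those $\gamma \in u \setminus \mu$ for which one of the following holds:
\begin{enumerate}
\item[(a$'$)] There exist $x \in u$ and a non-empty set $w \subseteq z$ such
  that $\gamma \in H_\mu(w \cup \{x\})$ and, for all $y \in w$, some $\theta
  \in K \cap H_\mu(w \cup \{x\})$ satisfies $\theta > \gamma$ and
  $S(\theta,x,y) \cap z \neq \emptyset$.
\item[(b$'$)] $S(|\gamma|^+,\gamma,y) \cap S(|\gamma|^+,\gamma,y') \neq
  \emptyset$ for some distinct $y,y' \in z$.
\end{enumerate}
If $(u',S')$ is a complete $\mu$-piece with $u \subseteq u'$ and $S \subseteq
S'$, then the two pieces compute the same set $H_\mu(X)$ for all $X \subseteq
u$, while $E_\mu(z)$ can only grow. We say that $(u',S')$ \emph{strengthens}
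$(u,S)$ if, in addition, they compute the same set $E_\mu(z)$ for all finite $z
\subseteq u$.

A \emph{precondition} is a sequence $p = (u_\mu,S_\mu)_{\mu \in L}$ with the
following properties:
\begin{enumerate}
\item $\kappa \in L \subseteq K$, and $|L \cap \theta| < \theta$ for all $\theta
  \in K$.
\item Each $(u_\mu,S_\mu)$ is a $\mu$-piece.
\item If $\mu < \nu$ are in $L$, then $u_\mu \subseteq u_\nu$, and every
  $\nu$-triple $\tau \in \dom S_\mu$ is in $\dom S_\nu$ and satisfies
  $S_\mu(\tau) \subseteq S_\nu(\tau)$.
\end{enumerate}
For $\theta \in K$, set $U_\theta = \bigcup_{\mu \in L \cap \theta} u_\mu$, and
note that $|U_\theta| < \theta$. We add superscripts when $p$ is not clear from
context. A \emph{condition} is a precondition whose pieces are complete. Let
$\bbP = \bbP(\kappa,\lambda)$ be the set of conditions, where $q \le p$ if $L^p
\subseteq L^q$ and $(u^q_\mu,S^q_\mu)$ strengthens $(u^p_\mu,S^p_\mu)$ for all
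$\mu \in L^p$. Then $|\bbP| \le 2^\lambda = \lambda^+$.

\begin{lemma} \label{lemma:monotone}
Suppose that $p$ is a condition, $\mu < \nu$ are in $L$, and $z \subseteq u_\mu$
is finite. Then $E_\mu(z) \subseteq E_\nu(z)$.
\end{lemma}

\begin{proof}
If $\tau \in \dom S_\mu$, then $S_\mu(\tau)$ is contained in $S_\nu(\tau)$ or in
$\nu$, according to whether $\theta_\tau > \nu$. So $H_\mu(X) \subseteq
H_\nu(X)$ for all $X \subseteq u_\mu$. If $\gamma \in E_\mu(z) \setminus \nu$,
then the triples in the relevant instance of (a$'$) or (b$'$) are $\nu$-triples,
so the same instance shows that $\gamma \in E_\nu(z)$.
\end{proof}

A \emph{completion} of a precondition $p$ is a condition $q$, with $L^q = L^p$,
such that the following hold for all $\mu \in L^p$: $u^p_\mu \subseteq u^q_\mu$,
$S^p_\mu \subseteq S^q_\mu$, and if $\tau \in \dom S^q_\mu \setminus \dom
S^p_\mu$, then $S^q_\mu(\tau)$ is disjoint from $u^p_\mu$ and from
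$S^q_\mu(\tau')$ for all $\tau' \neq \tau$.

\begin{lemma} \label{lemma:completion}
Every precondition $p$ has a completion.
\end{lemma}

\begin{proof}
It is enough to find a precondition $q$ related to $p$ in this way such that
each $u^q_\mu$ is closed under $\calF$ and each $S^q_\mu$ is defined on all
$\mu$-triples in $(u^p_\mu)^3$. We can then repeat the construction $\omega$
times and take the union at each level.

Given a triple $\tau$, let $I(\tau)$ be the set of $\mu \in L$ for which $\tau$
is a $\mu$-triple in $u_\mu^3 \setminus \dom S_\mu$. Call $\tau$ \emph{pending}
if $I(\tau) \neq \emptyset$. In this case, let $\nu(\tau)$ be the least element
of $\{\theta_\tau\} \cup \{\mu \in L \mid \tau \in \dom S_\mu\}$, so that
\[
  I(\tau) = \{\mu \in L \cap \nu(\tau) \mid \tau \in u_\mu^3\}.
\]
Set $A(\tau) = S_{\nu(\tau)}(\tau)$ if $\nu(\tau) < \theta_\tau$, and $A(\tau) =
\theta_\tau$ otherwise. Then $|A(\tau)| = \nu(\tau)$.

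For each $\nu \in K$, there are at most $|U_\nu| < \nu$ pending triples with
$\nu(\tau) \le \nu$. Treating the pending triples in non-decreasing order of
$\nu(\tau)$, we can therefore choose pairwise disjoint sets $B(\tau) \subseteq
A(\tau) \setminus U_{\nu(\tau)}$ of cardinality $|U_{\nu(\tau)}|$. Enumerate
$B(\tau)$ in that order type and, for $\mu \in I(\tau)$, let $S^q_\mu(\tau)$
consist of its first $\mu$ elements. Let $u^q_\mu$ be the closure under $\calF$
of the union of $u_\mu$ and the sets just introduced at level $\mu$. There are
at most $\mu$ of these, so $|u^q_\mu| = \mu$.

To verify (3), suppose that $\mu \in I(\tau)$ and $\mu < \nu \in L$. If $\nu <
\nu(\tau)$, then $\nu \in I(\tau)$ and $S^q_\mu(\tau) \subseteq S^q_\nu(\tau)$.
If $\nu(\tau) \le \nu < \theta_\tau$, then $S^q_\mu(\tau) \subseteq A(\tau)
\subseteq S_\nu(\tau)$. And if $\theta_\tau \le \nu$, then $S^q_\mu(\tau)
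\subseteq \nu \subseteq u_\nu$.
\end{proof}

In particular, $\bbP$ is non-empty. We will use the next lemma both with
distinct pieces and with $(u^0,S^0) = (u^1,S^1)$.

\begin{lemma} \label{lemma:amalgam}
Suppose that $q$ is a completion of $p$, $\mu \in L^p$, and $(u^0,S^0)$ and
$(u^1,S^1)$ are complete $\mu$-pieces such that $u^0 \cup u^1 \subseteq
u^p_\mu$, $S^0 \cup S^1 = S^p_\mu$, and $E^0_\mu(z) = E^1_\mu(z)$ for all finite
$z \subseteq u^0 \cap u^1$. Then $(u^q_\mu,S^q_\mu)$ strengthens both pieces.
\end{lemma}

\begin{proof}
By symmetry, it is enough to show that if $z \subseteq u^1$ is finite and
$\gamma \in E^q_\mu(z) \setminus \mu$, then $\gamma \in E^1_\mu(z)$. Fix an
instance of (a$'$) or (b$'$) witnessing that $\gamma \in E^q_\mu(z)$, and set $x
= \gamma$ in the latter case. If $x \in u^1$, then the entire instance lies in
the complete piece $(u^1,S^1)$, so $\gamma \in E^1_\mu(z)$.

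Suppose that $x \notin u^1$. The definition of completion ensures that the
triples in the instance are in $\dom S^p_\mu$. There is at least one of them,
and all have $x$ as a coordinate, so all are in $\dom S^0$. Their coordinates
and their images under $S^0$ therefore lie in $u^0$. It follows that the
instance lies in $(u^0,S^0)$ and remains valid when $z$ is replaced with $z \cap
u^0$. Hence $\gamma \in E^0_\mu(z \cap u^0) = E^1_\mu(z \cap u^0) \subseteq
E^1_\mu(z)$.
\end{proof}

\begin{lemma} \label{lemma:dense}
Suppose that $p \in \bbP$, $\theta \in K$, and $X \subseteq \lambda$ is finite.
Then there exists $q \le p$ with $\theta \in L^q$ and $X \subseteq u^q_\kappa$.
\end{lemma}

\begin{proof}
If $\theta \notin L$, then we first insert a $\theta$-piece. For each
$\theta$-triple $\tau \in \bigcup_{\mu \in L \cap \theta} \dom S_\mu$, choose a
set $S_\theta(\tau) \subseteq \theta_\tau$ of cardinality $\theta$ that contains
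the sets $S_\mu(\tau)$ with $\mu < \theta$, and is contained in $S_\nu(\tau)$
for the least $\nu \in L \cap (\theta,\theta_\tau)$, if there is one. Let
$u_\theta$ be the union of $\theta$, $U_\theta$, and these sets. The result is a
precondition, and remains one when $X$ is added to every $u_\mu$. By Lemma
\ref{lemma:amalgam}, any completion is as desired.
\end{proof}

Two conditions \emph{agree below $\theta$} if their restrictions to $K \cap
\theta$ are equal.

\begin{lemma} \label{lemma:closed}
Suppose that $\theta \in K$. Then every decreasing sequence of length less than
$\theta^+$ whose terms agree below $\theta$ has a lower bound that agrees with
them below $\theta$.
\end{lemma}

\begin{proof}
Take the union of the sets $L$, and the union of the pieces at each level. Only
levels $\mu \ge \theta$ change, and there are at most $\theta$ terms, so the
result is a condition. Every instance of (a$'$) or (b$'$) in the union lies in a
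single term, so it is a lower bound.
\end{proof}

The case $\theta = \kappa$ shows that all decreasing sequences of length at most
$\kappa$ have lower bounds.

\begin{lemma} \label{lemma:cover}
Suppose that $p \in \bbP$, $\theta \in L^p \setminus \{\kappa\}$, and
$\dot\gamma$ is a name for an ordinal. Then there exist $q \le p$, agreeing with
$p$ below $\theta$, and a set $Z$ of cardinality at most $\theta$ such that $q$
forces $\dot\gamma \in Z$.
\end{lemma}

\begin{proof}
Suppose not. We recursively construct a decreasing sequence $(q_\xi)_{\xi <
\theta^+}$ of conditions that agree with $p$ below $\theta$, starting from $q_0
= p$ and using Lemma \ref{lemma:closed} at limits. Given $q_\xi$, fix $r_\xi \le
q_\xi$ forcing that $\dot\gamma = \gamma_\xi$, where $\gamma_\xi \neq
\gamma_\eta$ for all $\eta < \xi$. Let $q_{\xi+1}$ consist of the pieces of
$q_\xi$ below $\theta$ and the pieces of $r_\xi$ from $\theta$ on. Comparing
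both parts with level $\theta$ shows that (3) holds, so $q_{\xi+1}$ is a
condition and $r_\xi \le q_{\xi+1} \le q_\xi$. We will reach a contradiction by
showing that two of the $r_\xi$ are compatible.

As $\theta^{<\theta} = \theta$, there is a set $J \subseteq \theta^+$ of
cardinality $\theta^+$ for which $(U^{r_\xi}_\theta)_{\xi \in J}$ is a
$\Delta$-system. Let $R$ be its root, and set $s = r_{\min J}$ and $Y =
u^s_\theta$. Then $R \subseteq Y$, and the $\theta$-piece of $r_\xi$ strengthens
that of $s$ for all $\xi \in J$.

Suppose that $\xi \in J$ and $\mu \in L^{r_\xi} \cap \theta$. If $\tau \in R^3
\cap \dom S^{r_\xi}_\mu$, then $S^{r_\xi}_\mu(\tau)$ is contained in $\theta$ or
in $S^{r_\xi}_\theta(\tau) = S^s_\theta(\tau)$, and therefore in $Y$. If $z
\subseteq R \cap u^{r_\xi}_\mu$ is finite, then Lemma \ref{lemma:monotone} gives
\[
  E^{r_\xi}_\mu(z) \subseteq E^{r_\xi}_\theta(z) = E^s_\theta(z) \subseteq Y.
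\]
There are therefore at most $\theta^{<\theta} = \theta$ possibilities for the
data consisting of $L^{r_\xi} \cap \theta$ and, for each $\mu$ in this set, the
set $R \cap u^{r_\xi}_\mu$, the restriction of $S^{r_\xi}_\mu$ to $R^3$, and the
restriction of $E^{r_\xi}_\mu$ to subsets of $R$. Fix $\xi < \eta$ in $J$ with
the same data.

Let $t$ have the pieces of $r_\eta$ from $\theta$ on, and the unions of the
corresponding pieces of $r_\xi$ and $r_\eta$ below $\theta$. These unions are
pieces, since their common triples lie in $R^3$. As $r_\eta \le q_{\xi+1}$, each
piece of $r_\xi$ from $\theta$ on is strengthened by the corresponding piece of
$r_\eta$, so $t$ is a precondition. Applying Lemma \ref{lemma:amalgam} at each
level, we see that any completion of $t$ is below both $r_\xi$ and $r_\eta$.
\end{proof}

\begin{lemma} \label{lemma:covering}
The forcing $\bbP$ is $\theta$-covering for all regular $\theta$.
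\end{lemma}

\begin{proof}
If $\theta \le \kappa$, then $\bbP$ adds no $\theta$-sequences. If $\theta >
\lambda$, then $|\bbP| \le \theta$. Otherwise $\theta \in K \setminus
\{\kappa\}$. Given a condition and a name for a function from $\theta$ to the
ordinals, use Lemma \ref{lemma:dense} to put $\theta$ in $L$. Then apply Lemma
\ref{lemma:cover} to each value of the function in turn, using Lemma
\ref{lemma:closed} at limit stages and at the end.
\end{proof}

Suppose now that $G \subseteq \bbP$ is generic. By Lemma \ref{lemma:dense}, we
can define $v(\tau) = \min S^p_\kappa(\tau)$ for all $\kappa$-triples $\tau$,
and $E(z) = E^p_\kappa(z)$ for all finite $z \subseteq \lambda$, where $p$ is
any element of $G$ for which the right-hand side makes sense. Let $v$ vanish on
all other triples. If $p \in G$ and $X \subseteq u^p_\kappa$, then $H(X)
\subseteq H^p_\kappa(X)$. So, for $\gamma \ge \kappa$, each instance of (a) or
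(b) is an instance of (a$'$) or (b$'$) in some $p \in G$. As $\kappa \subseteq
E(z)$, this completes the proof.
\end{proof}

\section{Ranks and boxes} \label{section:descent}

From now on, we take $\calF$ to consist of the functions $\alpha \mapsto
|\alpha|$, $\alpha \mapsto |\alpha|^+$, and $\alpha \mapsto \cf \alpha$,
constants for a countable cofinal set of regular cardinals below $\lambda$, and
binary functions $e$, $\ell$, and $\iota$ with the following properties:
\begin{itemize}
\item For all $\beta < \lambda$, the function $e(\beta,\cdot)$ injects $\beta+1$
  into $\max(|\beta|,\aleph_0)$.
\item For all singular cardinals $\nu < \lambda$, $(\ell(\nu,\xi))_{\xi < \cf
  \nu}$ is an increasing sequence of regular cardinals cofinal in $\nu$.
\item If $\alpha < \nu$, then $\iota(\nu,\alpha)$ is the least $\xi$ for which
  $\alpha < \ell(\nu,\xi)$.
\end{itemize}
A \emph{$(\kappa,\lambda)$-system} is a pair $(v,E)$ satisfying the conclusion
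of Theorem \ref{intro:technical} for such an $\calF$. It remains one in every
cofinality-preserving extension.

Fix a $(\kappa,\lambda)$-system and $a = (a_0,a_1,a_2,a_3) \in \lambda^4$, and
set $H = H(\{a_0,a_1,a_2,a_3\})$. Given $C \subseteq H$, set $H_{ij} = H(C \cup
\{a_i,a_j\})$ for all distinct $i,j < 4$. For $\kappa \le \delta < \lambda$ and
$k < 4$, set $y_k(\delta) = v(|\delta|^+,\delta,a_k)$. We say that $C$ is
\emph{inductive} if it has the following properties:
\begin{enumerate}
\item[(I)] $H(C) = C$.
\item[(II)] If $\gamma \in H$ and, for all distinct $i,j < 4$, some regular
  $\theta_{ij} \in H$ satisfies $\theta_{ij} > \max(\gamma,\kappa)$ and
  $v(\theta_{ij},a_i,a_j) \in C$, then $\gamma \in C$.
\item[(III)] If $\{i,j,k,l\} = \{0,1,2,3\}$, $\delta \in H_{ij} \setminus
  \kappa$, $y_k(\delta) \le y_l(\delta)$, and $e(y_l(\delta),y_k(\delta)) \in
  C$, then $\delta \in C$.
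\end{enumerate}
One should think of $C$ as the set of ordinals that can be held constant while
the coordinates of $a$ vary. Property (III) trades a function of two coordinates
for a smaller function of all four, and (II) trades the latter for functions of
two coordinates.

\begin{lemma} \label{lemma:descent}
Every inductive set $C$ contains $a_0$.
\end{lemma}

\begin{proof}
Otherwise, there is a least ordinal $\delta \in \bigcup_{i \neq j} H_{ij}
\setminus C$. By (I), $\delta \ge \kappa$.

Note first that if $\rho \in C \cap \delta$ is a regular cardinal, then $H \cap
\rho \subseteq C$. If $\rho \le \kappa$, then this follows from (I). Otherwise,
each $v(\rho,a_i,a_j)$ is in $H_{ij} \cap \delta \subseteq C$, so it follows
from (II).

Fix a pair of indices for which $\delta$ is in the corresponding set $H_{ij}$,
and name the other two indices $k$ and $l$ so that $y_k(\delta) \le
y_l(\delta)$. Set $\zeta = e(y_l(\delta),y_k(\delta))$. As $y_l(\delta) <
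|\delta|^+$, it follows that $\zeta \in H \cap |\delta|$. By (III), $\zeta
\notin C$, so $\zeta \ge \kappa$.

For all distinct $i,j < 4$, let $\theta_{ij}$ be the least regular cardinal in
$H_{ij}$ above $\zeta$. The constants in $\calF$ ensure that there is one. By
(II), there exist $i$ and $j$ for which $v(\theta_{ij},a_i,a_j) \notin C$. This
ordinal is in $H_{ij}$, so it is at least $\delta$. Its cardinality $\nu$ is
therefore an element of $H_{ij}$ with $\zeta < \nu < \theta_{ij}$. The
minimality of $\theta_{ij}$ ensures that $\nu$ is singular and $\cf \nu \le
\zeta$. Then $\cf \nu \in H_{ij} \cap \delta \subseteq C$, so
$\iota(\nu,\zeta) \in H \cap \cf \nu \subseteq C$. But now
$\ell(\nu,\iota(\nu,\zeta))$ is a regular cardinal in $H_{ij}$ strictly between
$\zeta$ and $\theta_{ij}$, a contradiction.
\end{proof}

Straightforward inductions show that ranks are absolute between transitive
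models of $\ZFC$, and do not increase when the finite set is enlarged or the
structure is replaced with a substructure. Note also that $w$ has rank zero if
one of its elements is in the substructure generated by the others.

\begin{proposition} \label{proposition:rank}
Suppose that there is a $(\kappa,\lambda)$-system. Then there is a structure on
$\lambda$, in a language of cardinality $\kappa$, in which every four-element
set has finite rank.
\end{proposition}

\begin{proof}
Equip $\lambda$ with constants for the ordinals below $\kappa$, the functions in
$\calF$, the function $v$, a function recovering $\alpha \le \beta$ from $\beta$
and $e(\beta,\alpha)$, and, for each $m \ge 1$, a family of $\kappa$ functions
of arity $m$ whose values at $(z_0,\dots,z_{m-1})$ include every element of
$E(\{z_0,\dots,z_{m-1}\})$. Let $\cl(w)$ denote the substructure generated by
$w$.

Suppose that $a \in \lambda^4$ is injective. We say that a finite set $w
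\supseteq \{a_0,a_1,a_2,a_3\}$ \emph{fixes} $\gamma$ if $\gamma \in \cl(w
\setminus \{a_i\})$ for all $i < 4$. Every finite superset of $w$ then fixes
$\gamma$ as well. Let $C$ be the set of $\gamma \in H$ for which there exists $n
\in \N$ such that, for all $m \in \N$, every finite set $w \supseteq
\{a_0,a_1,a_2,a_3\}$ of rank at least $m+n$ has a finite superset of rank at
least $m$ that fixes $\gamma$. By adding the corresponding values of $n$, we can
fix any finite number of elements of $C$ simultaneously. This yields (I).

For (II), suppose that $w$ fixes each $v(\theta_{ij},a_i,a_j)$. Given $i < 4$,
set
\[
  z_i = \{a_j \mid j \neq i\} \cup \{v(\theta_{ij},a_i,a_j) \mid j \neq i\}.
\]
Applying (a) with $x = a_i$ and the subset $\{a_j \mid j \neq i\}$ of $z_i$, we
obtain that $\gamma \in E(z_i) \subseteq \cl(w \setminus \{a_i\})$. So $w$ fixes
$\gamma$.

For (III), fix a finite set $P \subseteq C$ with $\delta \in H(P \cup
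\{a_i,a_j\})$. Suppose that $w$ has rank at least $m+1$ and fixes both the
elements of $P$ and $e(y_l(\delta),y_k(\delta))$. Then $\delta$ is in $\cl(w
\setminus \{a_k\})$ and $\cl(w \setminus \{a_l\})$. The former set therefore
contains $y_l(\delta)$, and hence $y_k(\delta)$. So the equation
$v(|\delta|^+,\delta,x) = y_k(\delta)$ can be written as a quantifier-free
formula in $x$ with parameters in $w \setminus \{a_k\}$. As $a_k$ is a solution,
there is a solution $a' \notin w$ for which $w \cup \{a'\}$ has rank at least
$m$. By (b), $\delta \in E(\{a_k,a'\})$, so $w \cup \{a'\}$ fixes $\delta$.

Lemma \ref{lemma:descent} now ensures that $a_0 \in C$, as witnessed by some
$n$. As every set that fixes $a_0$ has rank zero, $\{a_0,a_1,a_2,a_3\}$ has rank
at most $n$.
\end{proof}

To deal with boxes, we need two applications of $\MA_\lambda$. The first is a
version of Baumgartner's thinning argument with finite conditions.

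\begin{lemma}[$\MA_\lambda$] \label{lemma:finite}
Suppose that $E(\{c,c'\}) \subseteq \lambda$ is countable for all distinct $c,c'
< \lambda$. Then there exists $g \colon \lambda^2 \to \N$ such that $\{\delta
\in E(\{c,c'\}) \mid g(\delta,c) = g(\delta,c')\}$ is finite for all distinct
$c,c' < \lambda$.
\end{lemma}

\begin{proof}
Given a finite partial function $p$ from $\lambda^2$ to $\N$, let $s_p$ be the
set of coordinates of pairs in $\dom p$. Set $q \le p$ if $p \subseteq q$ and
both $(\delta,c)$ and $(\delta,c')$ are in $\dom p$ whenever $c,c' \in s_p$ are
distinct, $\delta \in E(\{c,c'\})$, and $q(\delta,c) = q(\delta,c')$. Any pair
can be added to the domain by giving it an unused value, so it is enough to
check the countable chain condition.

Among uncountably many conditions, we can find $p$ and $q$ that have the same
restriction to $R^2$, where $R = s_p \cap s_q$, and for which $(s_p \cup s_q)
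\setminus R$ is disjoint from $E(\{c,c'\})$ for all distinct $c,c' \in R$. To
see that $p \cup q \le p$, suppose that $c,c' \in s_p$ are distinct,
$(\delta,c) \in \dom q \setminus \dom p$, and $(\delta,c') \in \dom(p \cup q)$.
Then $c \in R$, so $\delta \in s_q \setminus R$, thus $(\delta,c') \in \dom q$
and $c' \in R$. Hence $\delta \notin E(\{c,c'\})$. Similarly, $p \cup q \le q$.
\end{proof}

A \emph{rectangle} is a set of the form $\{x,x'\} \times \{y,y'\}$, where $x
\neq x'$ and $y \neq y'$. It is \emph{bad} for a function $t$ if $t$ takes the
same value at three of its points and a different value at the fourth.

\begin{lemma}[$\MA_\lambda$] \label{lemma:rectangle}
Suppose that $t \colon \lambda^2 \to \lambda$. Then there exists $g \colon
\lambda^2 \to \N$ that is constant on no rectangle that is bad for $t$.
\end{lemma}

\begin{proof}
Order the finite partial functions with this property by reverse inclusion.
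Again, any pair can be added by giving it an unused value, so it is enough to
check the countable chain condition. Let $s_p$ consist of the coordinates and
$t$-values of the pairs in $\dom p$. Among uncountably many conditions, we can
find $p$ and $q$ for which there is a bijection $\pi \colon s_q \to s_p$ that
fixes $R = s_p \cap s_q$ pointwise, carries $q$ to $p$, and commutes with $t$ on
$\dom q$. Then $p \cup q$ is a function. Suppose that it is constant on a bad
rectangle $\{x,x'\} \times \{y,y'\}$.

This rectangle lies in neither $\dom p$ nor $\dom q$, so one of $x,x',y,y'$ is
in $s_p \setminus R$ and another is in $s_q \setminus R$. These two do not form
a point of the rectangle, as it would be in neither domain. By symmetry, we can
therefore assume that $x \in s_p \setminus R$ and $x' \in s_q \setminus R$, in
which case $y,y' \in R$. By exchanging $p$ and $q$ if necessary, we can also
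assume that $t(x',y) = t(x',y')$. This value is also one of $t(x,y)$ and
$t(x,y')$, so it is in $R$, thus it equals $t(\pi(x'),y)$ and $t(\pi(x'),y')$.
As $t(x,y) \neq t(x,y')$, it follows that $\pi(x') \neq x$. But then $p$ is
constant on the bad rectangle $\{x,\pi(x')\} \times \{y,y'\}$, a contradiction.
\end{proof}

\begin{proposition}[$\MA_\lambda$] \label{proposition:boxes}
Suppose that there is an $(\aleph_0,\lambda)$-system. Then $\lambda^4$ is a
countable union of sets that contain no box.
\end{proposition}

\begin{proof}
By a \emph{basic term}, we mean one built from $\calF$, $v$, and constants for
the natural numbers. Fix $g$ as in Lemma \ref{lemma:finite}. For each basic term
$s(x,y,\bar p)$, fix a function $g_s(x,y,\bar p)$ such that, for every value of
$\bar p$, the function $g_s(\cdot,\cdot,\bar p)$ satisfies the conclusion of
Lemma \ref{lemma:rectangle} for $s(\cdot,\cdot,\bar p)$. Add these functions and
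the ordering of $\lambda$ to the structure from the proof of Proposition
\ref{proposition:rank}. The language remains countable. So it is enough to show
that every $a \in \lambda^4$ satisfies a quantifier-free formula, without
parameters, whose solution set contains no box.

Let $C$ be the set of ordinals $t(a)$, where $t(x_0,x_1,x_2,x_3)$ is a basic
term for which some quantifier-free formula $\varphi$ true of $a$ has the
following property: every box of solutions of $\varphi$ contains a box on which
$t$ is constant. This depends only on $t(a)$, since an equation between two
terms can be added to $\varphi$. By taking conjunctions, we can make any finite
number of such terms constant simultaneously. This yields (I).

For (II), fix basic terms $t$ and $t_{ij}$ whose values at $a$ are $\gamma$ and
$v(\theta_{ij},a_i,a_j)$. As in the proof of Proposition \ref{proposition:rank},
clause (a) provides function symbols $F_i$ for which $a$ satisfies the equations
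\[
  t(x) = F_i\bigl((x_j)_{j \neq i}, (t_{ij}(x))_{j \neq i}\bigr)
  \qquad (i < 4).
\]
On a box of solutions of these equations on which every $t_{ij}$ is constant,
changing a single coordinate does not change $t$. So $t$ is constant there.

For (III), write $\delta = s(a_i,a_j,\bar p(a))$, where $s$ is a basic term and
$\bar p$ is a finite sequence of basic terms whose values at $a$ are in $C$.
Consider the basic terms
\begin{gather*}
  D(x) = s(x_i,x_j,\bar p(x)), \qquad Z(x) = e(Y_l(x),Y_k(x)), \\
  \text{where } Y_m(x) = v(|D(x)|^+,D(x),x_m).
\end{gather*}
Let $\psi$ say that $D(x)$ is infinite, $Y_k(x) \le Y_l(x)$, and the natural
numbers $g(D(x),x_k)$ and $g_s(x_i,x_j,\bar p(x))$ are the same as at $a$. It is
enough to show that every box $\prod_{m<4} A_m$ of solutions of $\psi$ on which
$\bar p$ and $Z$ are constant contains a box on which $D$ is constant.

On such a box, $D$ depends only on $(x_i,x_j)$, and we write it as $D(x_i,x_j)$.
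Then $Y_l$ does not depend on $x_k$, so neither does $Y_k$, since $Z$ is
constant and $e(Y_l,\cdot)$ is injective. Fix distinct $c,c' \in A_k$. By (b),
every value $\delta'$ of $D$ is in $E(\{c,c'\})$, and $\psi$ ensures that
$g(\delta',c) = g(\delta',c')$. So $D$ takes only finitely many values.

Ramsey's theorem therefore yields injective sequences $(b_n)_{n \in \N}$ in
$A_i$ and $(b'_n)_{n \in \N}$ in $A_j$, and ordinals $\alpha$ and $\beta$, such
that $D(b_m,b'_n) = \alpha$ when $m < n$ and $D(b_m,b'_n) = \beta$ when $m > n$.
As $g_s(\cdot,\cdot,\bar p)$ is constant on $A_i \times A_j$, the rectangle
$\{b_0,b_2\} \times \{b'_1,b'_3\}$ is not bad for $D$, so $\alpha = \beta$.
Hence $D$ is constant on the box obtained by replacing $A_i$ and $A_j$ with
$\{b_{2n} \mid n \in \N\}$ and $\{b'_{2n+1} \mid n \in \N\}$.

Lemma \ref{lemma:descent} now ensures that $a_0 \in C$. As $x_0$ is constant on
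no box, the corresponding formula $\varphi$ has no box of solutions.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{intro:boxes})]
By increasing $\lambda$, we can assume that it is uncountable and has cofinality
$\omega$. Use Theorem \ref{intro:technical} to add an
$(\aleph_0,\lambda)$-system, and then force $\MA_\lambda$ with a ccc forcing.
Enumerate the sets given by Proposition \ref{proposition:boxes}, and color each
element of $\lambda^4$ with the least index of a set containing it.
\end{proof}

\section{$n$-Scrambled sets} \label{section:scrambled}

The ranks of \cite{Shelah} and \cite{KubisShelah} differ from ours only in
discarding those sets in which some element belongs to a countable
(respectively, finite) set that is quantifier-free definable from the others.
They are therefore bounded by ours. Conversely, after adding countably many
functions that enumerate such definable sets, the discarded sets have rank zero,
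and our rank exceeds the original one by at most one. So all three ranks give
the same cardinal $\hanf$.

We will use the following known facts. For (1) and (2), see \cite[\S1]{Shelah}
and \cite[\S2]{KubisShelah}. For (3) and (4), see
\cite[\S\S4--5]{KubisShelah}.

\begin{theorem}[Shelah, Kubi\'s--Shelah] \label{theorem:known}
\mbox{}
\begin{enumerate}
\item The cardinal $\hanf$ is singular and has cofinality $\omega_1$.
\item In every ccc forcing extension, $\hanf$ is at most the cardinal
  $\beth_{\omega_1}$ of the ground model.
\item If $n \ge 2$ and a Borel family of $n$-element subsets of a Polish space
  contains every $n$-element subset of a set of cardinality $\hanf$, then it
  contains every $n$-element subset of a Cantor set.
\item If $\mu < \hanf$ and $\MA_\mu$ holds, then there is an $F_\sigma$ graph on
  $2^\N$ with a clique of cardinality $\mu$ but no perfect clique.
\end{enumerate}
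\end{theorem}

The passage from graphs to dynamics is provided by
\cite[Theorem 2 and Proposition 1.6]{Miller}:

\begin{theorem}[Miller] \label{theorem:miller}
Suppose that $n \ge 2$ and $G$ is an $F_\sigma$ graph on $2^\N$ with no perfect
clique. Then there exist a homeomorphism $T$ of $2^\N$ and a continuous
injection $\pi \colon 2^\N \to 2^\N$ such that $\pi$ sends every $G$-clique to
an $(n+1)$-scrambled set, but $T$ has no $(n+1)$-scrambled Cantor set.
\end{theorem}

\begin{proposition} \label{proposition:sigma}
Suppose that $n \ge 3$. Then $\sigma_n \le \hanf$, and $\MA$ implies that
$\sigma_n \ge \min(\hanf,\cont)$.
\end{proposition}

\begin{proof}
The $n$-scrambled $n$-element sets form a Borel family, so the first claim
follows from Theorem \ref{theorem:known}(3). The second follows from Theorems
\ref{theorem:known}(4) and \ref{theorem:miller}.
\end{proof}

Proposition \ref{proposition:rank} with $\kappa = \aleph_0$ makes $\hanf$ as
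large as we wish. To give it a prescribed value, we apply that proposition on
$\omega_1$ successive intervals of cardinals, and combine the results using the
following observation:

\begin{lemma} \label{lemma:compose}
Suppose that $\kappa < \hanf$ is infinite, $\mu \ge \kappa$, and $M$ is a
structure on $\mu$, in a language of cardinality at most $\kappa$, in which
every four-element set has finite rank. Then $\mu < \hanf$.
\end{lemma}

\begin{proof}
Fix a structure $N$ on $\kappa$ in a countable language, and a countable ordinal
$\rho$ that exceeds all of its ranks. For each finite set $w \subseteq \mu$ with
at least four elements, let $n(w) \in \N$ be its rank in $M$. Fix $a(w) \in w$
and a quantifier-free formula $\varphi_w$ witnessing that this rank is not
$n(w)+1$ or more. That is, when the parameters of $\varphi_w$ are filled by the
increasing enumeration of $w \setminus \{a(w)\}$, the formula holds of $a(w)$,
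and every solution $a' \notin w$ satisfies $n(w \cup \{a'\}) < n(w)$. Let $h(w)
< \kappa$ code $\varphi_w$.

Let $M^*$ be a structure on $\mu$, in a countable language, that has the
functions and relations of $N$ on $\kappa$, as well as the functions $n$, $a$,
and $h$ in each arity, and constants for the natural numbers. We will show, by
induction on $n(w)$, that
\[
  \rk_{M^*}(w) < \rho \cdot (n(w)+1).
\]
This suffices, since four-element sets then have rank less than $\rho \cdot
\omega$ in $M^*$, so all ranks in $M^*$ are at most $\rho \cdot \omega + 2$.

Set $n = n(w)$ and $u = w \setminus \{a(w)\}$. Let $A$ be the set of $b \notin
u$ for which $n(u \cup \{b\}) = n$ and $a(u \cup \{b\}) = b$, and write $h(b)$
for $h(u \cup \{b\})$. If $b,b' \in A$ are distinct and $h(b) = h(b')$, then
$n(u \cup \{b,b'\}) < n$, so the induction hypothesis gives $\rk_{M^*}(u \cup
\{b,b'\}) < \rho \cdot n$. Hence $h$ is injective on every finite set $B
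\subseteq A$ with $\rk_{M^*}(u \cup B) \ge \rho \cdot n$.

We claim that, for all ordinals $\xi$ and non-empty finite sets $B \subseteq A$,
\[
  \rk_{M^*}(u \cup B) \ge \rho \cdot n + \xi \implies \rk_N(h[B]) \ge \xi.
\]
Only the successor step of the induction on $\xi$ requires proof. Suppose that
$\rk_{M^*}(u \cup B) \ge \rho \cdot n + \xi + 1$, $b \in B$, and $\psi$ is a
quantifier-free formula of $N$, with parameters in $h[B \setminus \{b\}]$, that
holds of $h(b)$. The statement that $x \in A$ and $\psi(h(x))$ is
quantifier-free in $M^*$, with parameters in $u \cup (B \setminus \{b\})$. It
therefore has a solution $b' \notin B$ with $\rk_{M^*}(u \cup B \cup \{b'\}) \ge
\rho \cdot n + \xi$. Then $h(b') \notin h[B]$ and $\rk_N(h[B] \cup \{h(b')\})
\ge \xi$, as required.

The case where $B = \{a(w)\}$ and $\xi = \rho$ now shows that $\rk_{M^*}(w) <
\rho \cdot n + \rho$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{intro:threshold})]
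Proposition \ref{proposition:sigma} shows that (2) implies (3), and Theorem
\ref{theorem:known}(1) shows that (3) implies (1).

Suppose that (1) holds. Fix an increasing continuous sequence
$(\lambda_\alpha)_{\alpha < \omega_1}$ of cardinals of cofinality $\omega$,
cofinal in $\lambda$, with $\lambda_0 = \aleph_\omega$. Set $\bbP_\alpha =
\bbP(\lambda_\alpha^+,\lambda_{\alpha+1})$, and let $\bbQ$ be the full-support
product of these forcings. We write $\bbQ_{<\alpha}$ and $\bbQ_{\ge\alpha}$ for
the corresponding subproducts. Then $|\bbQ_{<\alpha}| \le \lambda_\alpha^+$ and
$|\bbQ| \le \lambda^+$. By Lemma \ref{lemma:closed}, decreasing sequences of
length at most $\lambda_\alpha^+$ in $\bbQ_{\ge\alpha}$ have lower bounds.

We first check that $\bbQ$ is $\theta$-covering for all regular $\theta$. This
is clear if $\theta < \lambda_0$ or $\theta > \lambda$. Otherwise, there exists
$\alpha < \omega_1$ with $\lambda_\alpha < \theta < \lambda_{\alpha+1}$. Force
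with $\bbQ_{\ge\alpha+1}$, $\bbP_\alpha$, and $\bbQ_{<\alpha}$, in that order.
The first forcing adds no $\lambda_{\alpha+1}^+$-sequences, so it changes
neither $\bbP_\alpha$ nor the cardinal arithmetic used in
\S\ref{section:forcing}. The second is then $\theta$-covering by Lemma
\ref{lemma:covering}, and the third has cardinality at most $\theta$.

Let $V_1$ be an extension by $\bbQ$. It has the same cofinalities as the ground
model. As $\bbQ_{\ge\alpha}$ adds no subsets of $\lambda_\alpha^+$ and
$|\bbQ_{<\alpha}| \le \lambda_\alpha^+$, counting names shows that
$2^{\lambda_\alpha} \le \lambda_\alpha^{++}$ in $V_1$. So $\lambda$ is a strong
limit cardinal of uncountable cofinality in $V_1$, thus $\beth_{\omega_1}^{V_1}
\le \lambda$.

Let $V_2$ be a ccc extension of $V_1$ in which $\MA$ holds and $\cont >
\lambda$, and work in $V_2$. Theorem \ref{theorem:known}(2) gives $\hanf \le
\lambda$. For the reverse inequality, we show by induction that $\lambda_\alpha
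< \hanf$ for all $\alpha < \omega_1$. The initial and limit cases follow from
Theorem \ref{theorem:known}(1). If $\lambda_\alpha < \hanf$, then the same fact
gives $\lambda_\alpha^+ < \hanf$. As $\bbP_\alpha$ added a
$(\lambda_\alpha^+,\lambda_{\alpha+1})$-system, Proposition
\ref{proposition:rank} and Lemma \ref{lemma:compose} then give
$\lambda_{\alpha+1} < \hanf$.

Hence $\hanf = \lambda < \cont$, so Proposition \ref{proposition:sigma} ensures
that $\sigma_n = \lambda$ for all $n \ge 3$. Thus (2) holds.
\end{proof}

\begin{remark}
In \cite{Miller}, the images of $G$-cliques under $\pi$ are shown to be
distributionally $k$-scrambled for all $k \ge 2$. As distributional scrambling
is also Borel, Theorem \ref{intro:threshold} holds for the distributional analog
of $\sigma_n$ as well, and all of the counterexamples below the threshold are
homeomorphisms of Cantor space. We do not know whether $\lambda^4$ can be
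replaced with $\lambda^2$ or $\lambda^3$ in Theorem \ref{intro:boxes}.
\end{remark}

\begin{thebibliography}{GGM21}

\bibitem[Bau76]{Baumgartner}
J.~E. Baumgartner, \emph{Almost-disjoint sets, the dense set problem and the
partition calculus}, Ann. Math. Logic \textbf{9} (1976), 401--439.

\bibitem[BL19]{BaldwinLaskowski}
J.~T. Baldwin and M.~C. Laskowski, \emph{Henkin constructions of models with
size continuum}, Bull. Symb. Log. \textbf{25} (2019), 1--33; arXiv:1710.00422.

\bibitem[GGM21]{GeschkeGrebikMiller}
S.~Geschke, J.~Greb\'ik, and B.~D. Miller, \emph{Scrambled Cantor sets}, Proc.
Amer. Math. Soc. \textbf{149} (2021); arXiv:2006.08277.

\bibitem[KS00]{KomjathShelah}
P.~Komj\'ath and S.~Shelah, \emph{Two consistency results on set mappings}, J.
Symbolic Logic \textbf{65} (2000), 333--338.

\bibitem[KS03]{KubisShelah}
W.~Kubi\'s and S.~Shelah, \emph{Analytic colorings}, Ann. Pure Appl. Logic
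\textbf{121} (2003), 145--161; arXiv:math/0212026.

\bibitem[LH23]{LambieHanson}
C.~Lambie-Hanson, \emph{Higher-dimensional Delta-systems}, Order \textbf{40}
(2023), 173--197.

\bibitem[Mil26]{Miller}
B.~Miller, \emph{$n$-Scrambled Cantor sets}, arXiv:2609.00514, 2026.

\bibitem[RS20]{RoslanowskiShelah}
A.~Ros{\l}anowski and S.~Shelah, \emph{Borel sets without perfectly many
overlapping translations, III}, arXiv:2009.03471, 2020.

\bibitem[She99]{Shelah}
S.~Shelah, \emph{Borel sets with large squares}, Fund. Math. \textbf{159}
(1999), 1--50; arXiv:math/9802134.

\bibitem[She00]{ShelahProblems}
S.~Shelah, \emph{On what I do not understand (and have something to say), model
theory}, Math. Japon. \textbf{51} (2000), 329--377; arXiv:math/9910158.

\bibitem[Tod94]{Todorcevic}
S.~Todor\v{c}evi\'c, \emph{Some partitions of three-dimensional combinatorial
cubes}, J. Combin. Theory Ser. A \textbf{68} (1994), 410--437.

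\bibitem[Zap97]{Zapletal}
J.~Zapletal, \emph{Strongly almost disjoint functions}, Israel J. Math.
\textbf{97} (1997), 101--111.

\end{thebibliography}

\end{document}
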